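\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\XsU}{(X^*)_{\mathcal U}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\cconv}{\overline{\operatorname{co}}}
\newcommand{\dent}{\operatorname{dent}}
\newcommand{\strexp}{\operatorname{str-exp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ejem}[thm]{Example}
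\numberwithin{equation}{section}

\begin{document}

\title[Exposed and denting points of ultrapowers]{Exposed and denting points of ultrapowers: super weak compactness and type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a bounded convex subset of a Banach space $X$ and let $\U$ be a countably incomplete ultrafilter. Garc\'ia-Lirola, Grelier and Rueda Zoca proved that a point of $C_\U$ which is exposed by a functional in $\XsU$ is strongly exposed. We show that the same functional strongly exposes it, and we determine when the restriction on the functional can be dropped. A bounded closed convex set $K$ is super weakly compact if and only if, for all closed convex $C\subset K$, every exposed point of $C_\U$ is strongly exposed. The same statement with ``denting'' in place of ``strongly exposed'' characterises a localised form of non-trivial type. We also describe the denting and the strongly exposed points of $C_\U$ for an arbitrary $C$, with respect to both $\XsU$ and the whole dual of $X_\U$.
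\end{abstract}

\maketitle

\section{Introduction}

In an ultrapower, a geometric property often coincides with a uniform version of itself. For the extremal structure, this was studied by Talponen \cite{Talponen} in the case of the unit ball. Garc\'ia-Lirola, Grelier and Rueda Zoca \cite{GGR} then considered arbitrary points of the ultrapower $C_\U$ of a bounded convex subset $C$ of a Banach space $X$. For a countably incomplete ultrafilter $\U$, they proved that the extreme points of $C_\U$ are strongly extreme \cite[Theorem~3.8]{GGR} and that
\begin{equation}\label{eq:GGR}
\exp_{\XsU}(C_\U)\subset\strexp(C_\U)
\end{equation}
\cite[Theorem~3.20]{GGR}. On the left of \eqref{eq:GGR} only functionals in $\XsU$ are allowed, whereas on the right the functional ranges over $(X_\U)^*$. These two spaces differ unless $X$ is superreflexive \cite[Corollary~7.2]{Heinrich}.

It is left open in \cite{GGR} whether the strongly exposing functional can be found in $\XsU$. For points exposed by an arbitrary functional, the equality $\exp(C_\U)=\strexp(C_\U)$ is obtained there when $C$ is uniformly convex \cite[Corollary~4.13]{GGR}. That paper also names the lack of a description of $(X_\U)^*$ as the obstacle to characterising the denting and the strongly exposed points of $C_\U$. Later work on slices in ultrapowers has dealt with diameter two properties \cite{MR,RZ,RZ2}, following the treatment of the Daugavet property in \cite{BKSW,KW}. We know of no later progress on \eqref{eq:GGR}.

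The purpose of this paper is to settle these questions and to find the exact range in which \eqref{eq:GGR} extends to the whole dual. Section~\ref{sec:notation} fixes the terminology and lists the known results that we use.

Section~\ref{sec:main} contains the main results. A short diagonal argument shows that every exposing functional in $\XsU$ is itself strongly exposing (Theorem~\ref{th:internal}), which answers the question above. For the whole dual there are two different thresholds. Given a bounded closed convex set $K$, we prove in Theorems~\ref{th:swc} and~\ref{th:type} that
\begin{align*}
K\text{ is super weakly compact}&\iff \exp(C_\U)=\strexp(C_\U)\ \text{ for all }C,\\
K\text{ is B-convex}&\iff \exp(C_\U)\subset\dent(C_\U)\ \text{ for all }C,
\end{align*}
where $C$ runs over the closed convex subsets of $K$. Here B-convexity is a localised form of non-trivial type (Definition~\ref{def:B}). It is also the exact condition under which $\XsU$ detects all the denting points, or all the strongly exposed points, of these ultrapowers. With no assumption on $C$, Theorem~\ref{th:description} characterises the denting and the strongly exposed points $(x_i)_\U$ of $C_\U$, for each of the two classes of functionals, in terms of $C$ and the $x_i$ alone.

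Section~\ref{sec:examples} contains the constructions which give the implications from right to left. They can be carried out inside any convex set that fails the relevant hypothesis. As a consequence, superreflexivity and non-trivial type are characterised by the exposed points of the unit balls of ultrapowers of renormings (Corollary~\ref{cor:balls}).

\section{Notation and auxiliary results}\label{sec:notation}

\subsection{Filters}

An ultrafilter $\U$ on a set $I$ is \emph{countably incomplete} (CI) if some sequence of members of $\U$ has empty intersection. Every free ultrafilter on $\N$ is CI. We say that a statement holds for \emph{almost all} $i$ if it holds on a member of $\U$. The next lemma is the usual way of expressing the countable saturation of ultraproducts.

\begin{lema}\label{lem:diagonal}
Let $\U$ be a CI ultrafilter on $I$ and let $(J_n)_n\subset\U$. Then there is $(n_i)_{i\in I}\subset\N$ such that $\lim_\U n_i=\infty$ and $i\in J_{n_i}$ for almost all $i$.
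\end{lema}

\begin{proof}
Take $(I_n)_n\subset\U$ with empty intersection and put $J_n'=\bigcap_{k\leq n}(I_k\cap J_k)\in\U$. Let $n_i=\max\{n:i\in J_n'\}$ if $i\in J_1'$, and $n_i=1$ otherwise. Then $n_i\geq n$ on $J_n'$, and $i\in J_{n_i}$ on $J'_1$.
\end{proof}

\subsection{Banach spaces and ultraproducts}

All spaces are real. We follow the notation of \cite{GGR}, whose results we quote with the numbering of the arXiv version. Thus $\J\colon X\to X_\U$ is the canonical embedding, and $\XsU$ is regarded as a closed $1$-norming subspace of $(X_\U)^*$. We write $\co_m(A)$ for the set of convex combinations of at most $m$ points of $A$, and $\co_\infty(A)=\co(A)$. We agree that $\inf\emptyset=+\infty$.

For a uniformly bounded family $(A_i)_{i\in I}$ of subsets of $X$, the set $(A_i)_\U$ consists of the points $(a_i)_\U$ with $a_i\in A_i$ for almost all $i$. It is denoted by $A_\U$ when $A_i=A$ for all $i$. If $\U$ is CI, then $A_\U$ is closed \cite[Proposition~2.5]{GGR}. Choosing an almost optimal point in each $A_i$, one gets
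\begin{equation}\label{eq:inf}
d(0,(A_i)_\U)=\lim_\U d(0,A_i),\qquad \inf_{(A_i)_\U}\varphi=\lim_\U\inf_{A_i}\varphi_i
\end{equation}
for every $\varphi=(\varphi_i)_\U\in\XsU$.

\begin{lema}\label{lem:hull}
Let $\U$ be a CI ultrafilter on $I$ and let $C$ be a bounded set. Suppose that $C=\cconv(F_i\cup G_i)$ for every $i\in I$, where $F_i$ and $G_i$ are non-empty and convex. Then $C_\U=\co((F_i)_\U\cup(G_i)_\U)$.
\end{lema}

\begin{proof}
Take $n_i$ with $\lim_\U n_i=\infty$. Given $z_i\in C$, choose $a_i\in F_i$, $b_i\in G_i$ and $\lambda_i\in[0,1]$ with $\|z_i-(1-\lambda_i)a_i-\lambda_ib_i\|<1/n_i$. Then $(z_i)_\U=(1-\lambda)(a_i)_\U+\lambda(b_i)_\U$, where $\lambda=\lim_\U\lambda_i$. The other inclusion is clear.
\end{proof}

A bounded closed convex set $K$ is \emph{super weakly compact} if $K_\V$ is relatively weakly compact for every free ultrafilter $\V$; see \cite{CCWZ,GR}. The ball $B_X$ has this property exactly when $X$ is superreflexive. We also need the corresponding localisation of non-trivial type. Below, $\theta_1,\theta_2,\dots$ are independent symmetric random signs.

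\begin{defi}\label{def:B}
For a non-empty bounded set $A\subset X$, let
\[
r_m(A)=\sup\Big\{\frac1m\,\E\Big\|\sum_{j=1}^m\theta_jy_j\Big\|:y_1,\dots,y_m\in A\Big\}.
\]
We call $A$ \emph{B-convex} if $r_m(A)\to0$ as $m\to\infty$.
\end{defi}

By Pisier's theorem, $B_X$ is B-convex if and only if $X$ has non-trivial type; see \cite[Chapter~11]{AK}. We use the following two results.

\begin{thm}[Elton \cite{Elton}]\label{th:elton}
For every $\delta>0$ there is $c>0$ with the following property. If $y_1,\dots,y_m\in B_X$ and $\E\|\sum_j\theta_jy_j\|\geq\delta m$, then there is $S\subset\{1,\dots,m\}$ such that $|S|\geq cm$ and $\|\sum_{j\in S}a_jy_j\|\geq c\sum_{j\in S}|a_j|$ for all scalars $a_j$.
\end{thm}

\begin{thm}[Kadec--Pe\l czy\'nski, see {\cite[Theorem~1.5.6]{AK}}]\label{th:KP}
Let $S$ be a bounded subset of a Banach space with $d(0,S)>0$. If the weak closure of $S$ contains $0$ or is not weakly compact, then $S$ contains a basic sequence.
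\end{thm}

By Theorem~\ref{th:elton}, a set which is not B-convex contains the unit vector bases of the spaces $\ell_1^N$ uniformly. Its ultrapowers over $\N$ then contain the basis of $\ell_1$, up to equivalence. Hence super weakly compact sets are B-convex. The converse fails, because there are non-reflexive spaces of type $2$ \cite{James2}.

\subsection{Extremal structure in Banach spaces}

Let $D$ be a bounded convex subset of $X$, let $x\in D$, and let $Z$ be a subspace of $X^*$. A functional $f$ \emph{exposes} $x$ if $f(y)<f(x)$ for all $y\in D\setminus\{x\}$. It \emph{strongly exposes} $x$ if, in addition, $y_n\to x$ whenever $(y_n)_n\subset D$ and $f(y_n)\to f(x)$. The points exposed, respectively strongly exposed, by elements of $Z$ form the sets $\exp_Z(D)$ and $\strexp_Z(D)$. We write $x\in\dent_Z(D)$ if $x$ lies in slices of $D$ of arbitrarily small diameter defined by elements of $Z$. The subscript is omitted when $Z$ is the whole dual.

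These properties are invariant under translations and dilations, and they pass from $D$ to any convex subset containing $x$. When $Z$ is the whole dual, they are also invariant under isomorphic embeddings, by the Hahn--Banach theorem.

\begin{thm}[Lin--Lin--Troyanski \cite{LLT}]\label{th:LLT}
Let $x$ be an extreme point of a bounded closed convex set $D$. If the identity map $(D,w)\to(D,\|\cdot\|)$ is continuous at $x$, then $x\in\dent(D)$.
\end{thm}

Throughout, we put $D^\eps=\{y\in D:\|y\|\geq\eps\}$.

\begin{lema}\label{lem:reform}
Let $D\subset X$ be a bounded convex set with $0\in D$, and let $Z$ be a closed subspace of $X^*$.
\begin{enumerate}
\item[(a)] $0\in\dent_Z(D)$ if and only if for every $\eps>0$ there is $f\in B_Z$ with $\inf_{D^\eps}f>0$.
\item[(b)] $0\in\strexp_Z(D)$ if and only if for every $\eps>0$ there is $f\in B_Z$ with $\inf_{D^\eps}f>0$ and $f\geq0$ on $D$.
\end{enumerate}
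\end{lema}

\begin{proof}
(a) The slices defined by $Z$ which contain $0$ are the sets $\{y\in D:f(y)<\delta\}$ with $f\in B_Z$ and $\delta>0$. Such a slice misses $D^\eps$ if its diameter is less than $\eps$. If it misses $D^\eps$, its diameter is at most $2\eps$.

(b) If $f\in B_Z$ and $-f$ strongly exposes $0$, then $f$ works for all $\eps$. Conversely, if $f_k$ works for $\eps=1/k$, then $-\sum_k2^{-k}f_k\in Z$ strongly exposes $0$.
\end{proof}

\begin{lema}\label{lem:face}
Let $F,G\subset X$ be non-empty bounded convex sets. Suppose that some $h\in X^*$ takes a constant value $s$ on $F$ and satisfies $\sup_Gh<s$. Then every exposed (respectively strongly exposed) point of $F$ is an exposed (respectively strongly exposed) point of $\co(F\cup G)$.
\end{lema}

\begin{proof}
Let $f$ expose $x$ in $F$. For large $M$, the functional $g=f+Mh$ satisfies $g(x)-g(b)\geq1$ for all $b\in G$. If $z=(1-\lambda)a+\lambda b$ with $a\in F$, $b\in G$ and $\lambda\in[0,1]$, then
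\[
g(x)-g(z)\geq(1-\lambda)(f(x)-f(a))+\lambda .
\]
Both terms on the right are non-negative, and both assertions follow.
\end{proof}

\section{Main results}\label{sec:main}

Two examples indicate what can be expected. The first shows that countable incompleteness is necessary in Theorems~\ref{th:internal}, \ref{th:swc} and~\ref{th:type}.

\begin{ejem}
Let $\U$ be a free ultrafilter which is not CI, so that it is closed under countable intersections. Since $\ell_2$ is covered by countably many balls of any given radius, every family in $\ell_2$ converges in norm along $\U$. Hence $(\ell_2)_\U=\J(\ell_2)$, and $C_\U=\J(C)$ for $C=\{x\in B_{\ell_2}:x\geq0\}$. The origin is exposed in $C$ by $-\sum_k2^{-k}e_k^*$, but it is not denting.
\end{ejem}

The second shows that an exposing functional outside $\XsU$ need not be strongly exposing, even if the point is strongly exposed.

\begin{ejem}
Let $\U$ be CI and let $C=\{x\in B_{\ell_1}:x\geq0\}$. For $z=(z_i)_\U\in(\ell_1)_\U$, put
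\[
f(z)=\sum_{k=1}^\infty2^{-k}\lim_\U z_i(k)+\lim_{k\to\infty}\lim_\U\sum_{j>k}z_i(j).
\]
Then $f>0$ on $C_\U\setminus\{0\}$ and $f(\J(e_k))=2^{-k}$. So $-f$ exposes $0$, but not strongly. On the other hand, $z\mapsto-\lim_\U\sum_jz_i(j)$ strongly exposes $0$.
\end{ejem}

From now on, $\U$ is a CI ultrafilter on a set $I$, and all convex sets under study are non-empty.

\subsection{Exposed points}

We begin with the question raised after \cite[Theorem~3.20]{GGR}.

\begin{thm}\label{th:internal}
Let $C$ be a bounded convex subset of a Banach space $X$. If $\varphi\in\XsU$ exposes a point of $C_\U$, then $\varphi$ strongly exposes it. In particular,
\[
\exp_{\XsU}(C_\U)=\strexp_{\XsU}(C_\U).
\]
\end{thm}

\begin{proof}
Suppose that $\varphi=(\varphi_i)_\U$ exposes $x=(x_i)_\U$, but not strongly. Then there are $\eps>0$ and points $y^n=(y^n_i)_\U$, with $y_i^n\in C$, such that $\|x-y^n\|>\eps$ and $\varphi(x-y^n)<1/n$. The sets
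\[
J_n=\{i\in I:\|x_i-y_i^n\|>\eps,\ \varphi_i(x_i-y_i^n)<1/n\}
\]
belong to $\U$. Take $(n_i)$ from Lemma~\ref{lem:diagonal} and let $y=(y_i^{n_i})_\U\in C_\U$. Then $\|x-y\|\geq\eps$ and $\varphi(y)\geq\varphi(x)$, a contradiction.
\end{proof}

The next theorem says exactly when this extends to the whole dual.

\begin{thm}\label{th:swc}
Let $K$ be a bounded closed convex subset of a Banach space $X$. The following assertions are equivalent:
\begin{enumerate}
\item[(i)] $K$ is super weakly compact;
\item[(ii)] for every closed convex $C\subset K$, each functional in $(X_\U)^*$ which exposes a point of $C_\U$ strongly exposes it;
\item[(iii)] $\exp(C_\U)=\strexp_{\XsU}(C_\U)$ for every closed convex $C\subset K$;
\item[(iv)] $\exp(C_\U)=\strexp(C_\U)$ for every closed convex $C\subset K$.
\end{enumerate}
\end{thm}

The direct implications rest on a localisation of the identity $(X_\U)^*=\XsU$ for superreflexive spaces.

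\begin{lema}\label{lem:represent}
Let $C\subset X$ be a bounded convex set such that $C_\U$ is weakly compact. For every $f\in B_{(X_\U)^*}$ there is $\varphi\in B_{\XsU}$ with $\varphi=f$ on $C_\U$.
\end{lema}

\begin{proof}
Since $\XsU$ is $1$-norming, its unit ball is weak$^*$ dense in $B_{(X_\U)^*}$. By the Mackey--Arens theorem, it is also dense for the topology of uniform convergence on absolutely convex weakly compact sets. One such set is $\co(C_\U\cup-C_\U)$. So there are $\varphi^n=(\varphi_i^n)_\U$, with $\|\varphi_i^n\|\leq1$, such that $\sup_{C_\U}|\varphi^n-f|<2^{-n}$. By \eqref{eq:inf},
\[
J_n=\Big\{i\in I:\sup_C|\varphi_i^n-\varphi_i^k|<2^{1-k}\text{ for all }k\leq n\Big\}\in\U .
\]
Take $(n_i)$ from Lemma~\ref{lem:diagonal} and put $\varphi=(\varphi_i^{n_i})_\U$. For every $k$ we have $\sup_{C_\U}|\varphi-\varphi^k|\leq2^{1-k}$. Therefore $\varphi=f$ on $C_\U$.
\end{proof}

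\begin{proof}[Proof of Theorem~\ref{th:swc}]
Assume (i), and let $C\subset K$ be closed and convex. Then $C_\U$ is closed, convex and relatively weakly compact, hence weakly compact. By Lemma~\ref{lem:represent}, any exposing functional agrees on $C_\U$ with an element of $\XsU$. So Theorem~\ref{th:internal} gives (ii) and (iii). Each of these implies (iv). Finally, (iv)$\Rightarrow$(i) is Proposition~\ref{prop:nonswc} below.
\end{proof}

\subsection{Denting and strongly exposed points}

We now describe these points for an arbitrary bounded convex set $C$. The idea of avoiding the dual of $X_\U$ by means of convex combinations of bounded length comes from \cite{BKSW}; see also \cite{RZ}.

Given $(x_i)_{i\in I}\in C^I$, put $D_i=C-x_i$. For $\eps>0$, $m\in\N\cup\{\infty\}$ and $t\geq0$, define
\[
\Delta_i(\eps,m,t)=d\big(0,\ \co_m(D_i^\eps)+tD_i\big)\in[0,+\infty].
\]
This quantity is non-increasing in $m$ and, since $0\in D_i$, also in $t$.

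\begin{thm}\label{th:description}
Let $C$ be a bounded convex subset of a Banach space $X$, let $(x_i)_{i\in I}\in C^I$ and let $x=(x_i)_\U$. Then:
\begin{enumerate}
\item[(a)] $x\in\dent(C_\U)$ if and only if $\inf_{m\in\N}\lim_\U\Delta_i(\eps,m,0)>0$ for all $\eps>0$;
\item[(b)] $x\in\strexp(C_\U)$ if and only if $\inf_{m,t\in\N}\lim_\U\Delta_i(\eps,m,t)>0$ for all $\eps>0$;
\item[(c)] $x\in\dent_{\XsU}(C_\U)$ if and only if $\lim_\U\Delta_i(\eps,\infty,0)>0$ for all $\eps>0$;
\item[(d)] $x\in\strexp_{\XsU}(C_\U)$ if and only if $\inf_{t\in\N}\lim_\U\Delta_i(\eps,\infty,t)>0$ for all $\eps>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $D=C_\U-x=(D_i)_\U$ and $A_\eps=(D_i^\eps)_\U$. Since $D^{2\eps}\subset A_\eps\subset D^\eps$, Lemma~\ref{lem:reform} remains true with $A_\eps$ in place of $D^\eps$. We fix $\eps$ and show that each of the four inequalities is equivalent to the existence of the functional required by that lemma. If $A_\eps=\emptyset$, all the limits are infinite and the zero functional works. So assume $A_\eps\neq\emptyset$.

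(a) and (b). For finite $m$, we can take limits of the coefficients of a convex combination along $\U$. This gives
\[
\co_m(A_\eps)+tD=(\co_m(D_i^\eps)+tD_i)_\U .
\]
By \eqref{eq:inf}, the infima in (a) and (b) are therefore the distances from $0$ to the convex sets
\[
\co(A_\eps)\qquad\text{and}\qquad\co(A_\eps)+\bigcup_{t\in\N}tD .
\]
By the Hahn--Banach theorem, such a distance is positive if and only if some $f\in B_{(X_\U)^*}$ has positive infimum on the set. For the first set this means $\inf_{A_\eps}f>0$. For the second it means $\inf_{A_\eps}f>0$ and $f\geq0$ on $D$.

(c) and (d). If $\varphi=(\varphi_i)_\U$ with $\|\varphi_i\|\leq1$, then \eqref{eq:inf} gives
\[
\lim_\U\Delta_i(\eps,\infty,t)\geq\inf_{A_\eps}\varphi+t\inf_D\varphi .
\]
This proves that both conditions are necessary.

If $\lim_\U\Delta_i(\eps,\infty,0)>\delta>0$, then for almost all $i$ there is $\varphi_i\in S_{X^*}$ with $\varphi_i\geq\delta$ on $D_i^\eps$. Hence $(\varphi_i)_\U\geq\delta$ on $A_\eps$, which completes (c).

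Now suppose that $\lim_\U\Delta_i(\eps,\infty,t)>\delta>0$ for all $t\in\N$. By Lemma~\ref{lem:diagonal} there is $(n_i)$ with $\lim_\U n_i=\infty$ such that $\Delta_i(\eps,\infty,n_i)>\delta$ for almost all $i$. For almost all $i$ we have $D_i^\eps\ne\emptyset$, and we can choose $\varphi_i\in S_{X^*}$ with $\varphi_i\geq\delta$ on $\co(D_i^\eps)+n_iD_i$. Then $\varphi_i\geq\delta$ on $D_i^\eps$ and $\varphi_i\geq-\diam(C)/n_i$ on $D_i$. So $(\varphi_i)_\U$ is at least $\delta$ on $A_\eps$ and non-negative on $D$. This completes (d).
\end{proof}

\subsection{B-convex sets}

Conditions (a) and (b) above differ from (c) and (d) only in the order of the limits in $i$ and $m$. The next theorem determines when the order is irrelevant. For super weakly compact sets, assertion (iii) follows from \cite[Lemma~2.7]{GGR}.

\begin{thm}\label{th:type}
Let $K$ be a bounded closed convex subset of a Banach space $X$. The following assertions are equivalent:
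\begin{enumerate}
\item[(i)] $K$ is B-convex;
\item[(ii)] $\exp(C_\U)\subset\dent(C_\U)$ for every closed convex $C\subset K$;
\item[(iii)] $\dent(C_\U)=\dent_{\XsU}(C_\U)$ for every closed convex $C\subset K$;
\item[(iv)] $\strexp(C_\U)=\strexp_{\XsU}(C_\U)$ for every closed convex $C\subset K$.
\end{enumerate}
\end{thm}

In (ii) the exposing functional is arbitrary, so the diagonal argument of Theorem~\ref{th:internal} is not available. Instead we produce uncountably many points which form a uniformly weakly null set, in the terminology of \cite{GR}. The first part of the proof is the Brunel--Sucheston spreading model argument \cite{BS}, applied to a net.

\begin{lema}\label{lem:continuum}
Let $C$ be a bounded convex set, let $x\in C_\U$ and put $D=C_\U-x$. Suppose that $0$ belongs to the weak closure of $D^\eps$ for some $\eps>0$. Then there is a family $(z_t)_{0<t\leq1}$ in $D^{\eps/2}$ such that
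\[
\|z_{t_1}+\dots+z_{t_m}\|\leq4m\,r_m(C)+1
\]
whenever $t_1,\dots,t_m$ are distinct.
\end{lema}

\begin{proof}
Let $\V$ be an ultrafilter on $D^\eps$ which converges weakly to $0$. For $u\in X_\U$ and $a\in\mathbb R^m$, put
\[
p(u;a)=\lim_{\V,y_1}\cdots\lim_{\V,y_m}\Big\|u+\sum_{j=1}^ma_jy_j\Big\| .
\]
This function is convex and $1$-Lipschitz in $u$, hence weakly lower semicontinuous in $u$. Therefore
\[
p(u;a_k,\dots,a_m)=\lim_{\V,y}p(u+a_ky;a_{k+1},\dots,a_m)\geq p(u;0,a_{k+1},\dots,a_m).
\]
Applying this inside the first $k-1$ limits, we see that the seminorm $p(0;\cdot)$ on $\mathbb R^m$ does not increase when a coordinate is replaced by $0$.

Write $p_m(u)=p(u;1,\dots,1)$, with $m$ ones, and $p_0(u)=\|u\|$. Let $s_m=p_m(0)$. Given signs $\theta\in\{-1,1\}^m$, split the coordinates according to the sign of $\theta_j$. The previous paragraph gives $s_m\leq2p(0;\theta)$. We average over $\theta$, using that finite averages commute with ultralimits, and obtain
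\begin{equation}\label{eq:sm}
s_m\leq2m\,r_m(D)\leq4m\,r_m(C_\U)\leq4m\,r_m(C).
\end{equation}

Fix $n\in\N$. We choose $y_1^n,\dots,y_n^n\in D^\eps$ one after another so that
\begin{equation}\label{eq:select}
p_m\Big(\sum_{j\in S}y_j^n\Big)<s_{|S|+m}+1\qquad(S\subset\{1,\dots,n\},\ 0\leq m\leq n-|S|).
\end{equation}
This holds for $S=\emptyset$. Suppose that it holds for all $S\subset\{1,\dots,k\}$, where $k<n$. For such $S$ and $m\leq n-|S|-1$,
\[
\lim_{\V,y}p_m\Big(\sum_{j\in S}y_j^n+y\Big)=p_{m+1}\Big(\sum_{j\in S}y_j^n\Big)<s_{|S|+1+m}+1 .
\]
There are finitely many of these conditions, so $y_{k+1}^n$ can be chosen to meet all of them.

Write $x=(x_i)_\U$ with $x_i\in C$, and $y_j^n=(y_{j,i}^n)_\U$ with $y_{j,i}^n\in C-x_i$. Let $J_n$ be the set of those $i$ for which
\[
\|y_{j,i}^n\|>\frac\eps2\quad(j\leq n),\qquad\Big\|\sum_{j\in S}y_{j,i}^n\Big\|<s_{|S|}+1\quad(S\subset\{1,\dots,n\}).
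\]
By \eqref{eq:select} with $m=0$, we have $J_n\in\U$. Take $(n_i)$ from Lemma~\ref{lem:diagonal} and define
\[
z_t=\big(y^{n_i}_{\lceil tn_i\rceil,i}\big)_\U\in D^{\eps/2}\qquad(0<t\leq1).
\]
If $t_1,\dots,t_m$ are distinct, then so are $\lceil t_1n_i\rceil,\dots,\lceil t_mn_i\rceil$ for almost all $i$. Hence $\|\sum_kz_{t_k}\|\leq s_m+1$, and \eqref{eq:sm} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:type}]
Assume (i), and let $C\subset K$ be closed and convex. Then $r_m(C)\to0$.

To prove (ii), let $x\in\exp(C_\U)$ and $D=C_\U-x$. Take $f\in B_{(X_\U)^*}$ with $f>0$ on $D\setminus\{0\}$, and suppose that $x$ is not denting. Since $D$ is closed and $0$ is an extreme point of $D$, Theorem~\ref{th:LLT} shows that $0$ lies in the weak closure of some $D^\eps$. Let $(z_t)$ be given by Lemma~\ref{lem:continuum}. We have $f(z_t)>0$ for uncountably many $t$, so there is $\delta>0$ such that $f(z_t)>\delta$ for infinitely many $t$. It follows that $m\delta\leq4m\,r_m(C)+1$ for all $m$, which is impossible.

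For (iii) and (iv) we use Maurey's empirical method \cite{Pisier}; compare \cite{Bruck}. In the notation of Theorem~\ref{th:description}, let $b\in\co(D_i^\eps)$. Take independent random vectors $Y_1,Y_1',\dots,Y_m,Y_m'$ with a common finitely supported distribution on $D_i^\eps$ of mean $b$. By Jensen's inequality and symmetry,
\[
\E\Big\|\frac1m\sum_{j=1}^mY_j-b\Big\|\leq\frac1m\,\E\Big\|\sum_{j=1}^m\theta_j(Y_j-Y_j')\Big\|\leq2r_m(C),
\]
because $Y_j-Y_j'$ is the difference of the points $Y_j+x_i$ and $Y_j'+x_i$ of $C$. Thus $d(b,\co_m(D_i^\eps))\leq2r_m(C)$, and so
\[
\Delta_i(\eps,\infty,t)\leq\Delta_i(\eps,m,t)\leq\Delta_i(\eps,\infty,t)+2r_m(C).
\]
Consequently $\inf_m\lim_\U\Delta_i(\eps,m,t)=\lim_\U\Delta_i(\eps,\infty,t)$ for all $\eps$ and $t$. Now (iii) and (iv) follow from Theorem~\ref{th:description}.

If (i) fails, then (ii) fails by Proposition~\ref{prop:nontype}(a) below, and both (iii) and (iv) fail by Proposition~\ref{prop:nontype}(b).
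\end{proof}

It is shown in \cite[Theorem~3.19]{GGR} that $x\in\strexp(C)$ if and only if $\J(x)\in\exp_{\XsU}(C_\U)$. The next corollary removes the restriction on the functional, for instance in every reflexive space of non-trivial type.

\begin{coro}
Let $C$ be a weakly compact convex set which is B-convex, and let $x\in C$. Then $\J(x)\in\exp(C_\U)$ if and only if $x\in\strexp(C)$.
\end{coro}

\begin{proof}
One implication is contained in the result just quoted. If $\J(x)$ is exposed in $C_\U$, it is denting by Theorem~\ref{th:type}. Restricting to $\J(C)$, we see that $x$ is denting in $C$ and is exposed by some $x^*\in X^*$. Suppose that $y_n\in C$ and $x^*(y_n)\to x^*(x)$. Then $y_n\to x$ weakly, by weak compactness, and hence in norm, because $x$ is denting.
\end{proof}

\section{Extremality in the absence of compactness or type}\label{sec:examples}

In this section we complete the proofs of Theorems~\ref{th:swc} and~\ref{th:type}. Each example is first built in an ultraproduct of polytopes contained in $K$. The following lemma then moves it to the ultrapower of a single subset of $K$.

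We fix $(n_i)_{i\in I}\subset\N$ with $\lim_\U n_i=\infty$. The subsets of $X$ constructed below depend neither on $\U$ nor on $(n_i)$.

\begin{lema}\label{lem:glue}
Let $K\subset X$ be a bounded closed convex set which is not compact, and let $(R_n)_n$ be compact convex subsets of $K$. Put $R=(R_{n_i})_\U$. Then there are a closed convex set $C\subset K$, a number $\tau>0$ and a vector $u\in X_\U$ such that $u+\tau R\subset C_\U$, and every exposed (respectively strongly exposed) point of $u+\tau R$ is exposed (respectively strongly exposed) in $C_\U$.
\end{lema}

\begin{proof}
Take an infinite separated set $S\subset K$. Let $w$ be a weak cluster point of $S$ if $S$ is relatively weakly compact, and let $w=0$ otherwise. After removing at most one point from $S$, Theorem~\ref{th:KP} applies to $S-w$. So there is $(w_k)_k\subset K$ such that $(w_k-w)_k$ is a seminormalised basic sequence. Extending its coefficient functionals, we get a bounded sequence $(w_k^*)_k\subset X^*$ with $w_k^*(w_l-w)=\delta_{kl}$.

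By the Arzel\`a--Ascoli theorem, for each $n$ some subsequence of $(w_k^*)_k$ converges uniformly on $R_n\cup\{w\}$. We may thus choose $k_1<l_1<k_2<l_2<\cdots$ so that $h_n=w_{k_n}^*-w_{l_n}^*$ satisfies $|h_n|\leq1/n$ on $R_n\cup\{w\}$. With $u_n=w_{k_n}$, we have $|h_n(u_m)-\delta_{nm}|\leq1/n$ for all $n,m$.

Let $M=\sup_n\sup_K|h_n|$ and $\tau=1/(M+2)$, so that $\tau M<1-\tau$. Define
\[
F_n=(1-\tau)u_n+\tau R_n,\qquad G_n=\co\Big(\bigcup_{m\neq n}F_m\Big),\qquad C=\cconv\Big(\bigcup_mF_m\Big)\subset K .
\]
Then $|h_n-(1-\tau)|\leq1/n$ on $F_n$, and $h_n\leq\tau M+1/n$ on $G_n$. Hence $(h_{n_i})_\U$ equals $1-\tau$ on $F=(F_{n_i})_\U$ and is at most $\tau M$ on $G=(G_{n_i})_\U$. By Lemma~\ref{lem:hull}, $C_\U=\co(F\cup G)$. Since $F=(1-\tau)(u_{n_i})_\U+\tau R$, the conclusion follows from Lemma~\ref{lem:face}.
\end{proof}

A point of $u+\tau R$ which is not strongly exposed, not denting or not $\XsU$-denting in that set has the same defect in the larger set $C_\U$. It is therefore enough to find the required points in $R$.

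\subsection{Sets which are not super weakly compact}

\begin{prop}\label{prop:nonswc}
Let $K\subset X$ be a bounded closed convex set which is not super weakly compact. Then there is a closed convex set $C\subset K$ such that $C_\U$ has an exposed point which is not strongly exposed.
\end{prop}

We use a finite form of James' criterion \cite{James1}. It is well known (compare \cite{CCWZ,GR}), and we include a proof of the exact version that we need.

\begin{lema}\label{lem:james}
Let $K$ be as in Proposition~\ref{prop:nonswc}. There is $M>0$ such that, for every $n$, there are $y_0^n,\dots,y_n^n\in K$ and $g_1^n,\dots,g_n^n\in MB_{X^*}$ with $g_k^n(y_j^n)=1$ if $k\leq j$ and $g_k^n(y_j^n)=0$ if $k>j$.
\end{lema}

\begin{proof}
Some ultrapower $K_\V$ is not relatively weakly compact. By the Eberlein--\v Smulian theorem and Theorem~\ref{th:KP}, it contains a seminormalised basic sequence $(y_j)_{j\geq0}$ which is not weakly null. Passing to a subsequence, we find a functional $g$ with $\sum_j|g(y_j)-1|<\infty$. Let $y_j^*$ be the coefficient functionals on the closed span of this sequence. After adding $\sum_j(1-g(y_j))y_j^*$ to $g$, we may assume that $g(y_j)=1$ for all $j$. Composing $g$ with the tail projections of the basis gives a bounded sequence $(g_k)_{k\geq1}$ with $g_k(y_j)=1$ for $k\leq j$ and $g_k(y_j)=0$ for $k>j$.

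Fix $n$ and choose representatives of $y_0,\dots,y_n$ with coordinates in $K$. For $\V$-almost every index, the linear map $T$ sending each $y_j$ to its coordinate at that index satisfies $\|Tv\|\geq\|v\|/2$ on the span of $y_0,\dots,y_n$. This follows by using a finite net of the unit sphere of that span. For such an index, put $y_j^n=Ty_j$ and let $g_k^n$ be a Hahn--Banach extension of $g_k\circ T^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonswc}]
Take $y_j^n$, $g_k^n$ and $M$ from Lemma~\ref{lem:james}. The points $y_0^n,\dots,y_n^n$ are $1/M$-separated, so $K$ is not compact. Put
\[
v_j^n=y_j^n-y_0^n\quad(1\leq j\leq n),\qquad w_j^n=4^{-j}(v_j^n-2v_{j+1}^n)\quad(1\leq j<n).
\]
Let $P_n$ be the convex hull of $0$ and all these vectors, and let
\[
R_n=y_0^n+\sum_{j=1}^n2^{-j-1}v_j^n+\frac14P_n .
\]
Since $2^{-j-2}\geq2\cdot4^{-j-1}$ for $j\geq1$, every point of $R_n$ has the form $y_0^n+\sum_jc_jv_j^n$ with $c_j\geq0$ and $\sum_jc_j\leq1$. Thus $R_n\subset K$. By Lemma~\ref{lem:glue}, it suffices to show that $0$ is exposed but not strongly exposed in $P=(P_{n_i})_\U$.

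Define $v_j=(v_j^{n_i})_\U$, $w_j=(w_j^{n_i})_\U$ and $g_k=(g_k^{n_i})_\U$. Then $v_j,w_j\in P$. Also, $g_k(v_j)$ is $1$ for $k\leq j$ and $0$ for $k>j$.

Suppose that a functional $\psi\in(X_\U)^*$ is non-negative on $P$. From $\psi(w_j)\geq0$ we get $0\leq\psi(v_{j+1})\leq\psi(v_j)/2$. So $\psi(v_j)\to0$, while $\|v_j\|\geq1/M$. Hence $0$ is not strongly exposed.

To expose $0$, let $g_\infty\in(X_\U)^*$ be a weak$^*$ cluster point of $(g_k)_k$, and put
\[
f=g_\infty+\sum_{k=1}^\infty3^{-k}(g_k-g_{k+1}).
\]
Then $f(v_j)=3^{-j}$ and $f(w_j)=4^{-j}3^{-j-1}$. Let $z=(z_i)_\U\in P$, where
\[
z_i=\sum_j\alpha_{j,i}v_j^{n_i}+\sum_j\beta_{j,i}w_j^{n_i}
\]
and the coefficients are non-negative with total sum at most $1$. Set
\[
\alpha_j=\lim_\U\alpha_{j,i},\qquad\beta_j=\lim_\U\beta_{j,i},\qquad\kappa_N=\lim_\U\sum_{j>N}\alpha_{j,i},\qquad\kappa=\lim_N\kappa_N ,
\]
and let $z'=z-\sum_j(\alpha_jv_j+\beta_jw_j)$. The series converges absolutely. Since $\|w_j^n\|\leq3\cdot4^{-j}\diam(K)$, the vector $z'$ is the norm limit of
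\[
q_N=\Big(\sum_{j>N}\alpha_{j,i}v_j^{n_i}\Big)_\U\qquad(N\to\infty).
\]
We have $\|q_N\|\leq\kappa_N\diam(K)$, and $g_k(q_N)=\kappa_N$ for $N\geq k$. Therefore $\|z'\|\leq\kappa\diam(K)$ and $g_k(z')=\kappa$ for every $k$. In particular $f(z')=\kappa$, and
\[
f(z)=\sum_j3^{-j}\alpha_j+\sum_j4^{-j}3^{-j-1}\beta_j+\kappa\geq0 .
\]
If $f(z)=0$, then $\kappa$ and all the $\alpha_j$ and $\beta_j$ vanish, so $z=0$. Thus $-f$ exposes $0$ in $P$.
\end{proof}

\subsection{Sets which are not B-convex}

\begin{prop}\label{prop:nontype}
Let $K\subset X$ be a bounded closed convex set which is not B-convex. Then there are closed convex sets $C,C'\subset K$ such that:
\begin{enumerate}
\item[(a)] $C_\U$ has an exposed point which is not denting;
\item[(b)] $C'_\U$ has a strongly exposed point which is not $\XsU$-denting.
\end{enumerate}
\end{prop}

We first construct the examples in $L_1$. Independent non-negative random variables of mean one were used for related purposes by Bourgain and Rosenthal \cite{BR} and by Kadets and Werner \cite{KW}. Here we take truncated St.~Petersburg variables, for which the law of large numbers acts very slowly.

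Let $\Gamma$ be the disjoint union of sets $\Gamma_k$, $k\geq1$, with $|\Gamma_k|=4^k$. Let $(\xi_\gamma)_{\gamma\in\Gamma}$ be independent random variables such that, for $\gamma\in\Gamma_k$,
\[
\PP(\xi_\gamma=2^l/k)=2^{-l}\quad(1\leq l\leq k),\qquad\PP(\xi_\gamma=0)=2^{-k}.
\]
Then $\E\xi_\gamma=1$ and $0<\Var\xi_\gamma\leq2^{k+1}$. Summing geometric series gives
\begin{equation}\label{eq:tails}
\PP(\xi_\gamma>t)\leq\frac2{kt},\qquad\E\big(\xi_\gamma^2\one_{\{\xi_\gamma\leq t\}}\big)\leq\frac{2t}k\qquad(t>0,\ \gamma\in\Gamma_k).
\end{equation}
Put $d_\gamma=\xi_\gamma-\one$. We have $\|d_\gamma\|_1=2\E(1-\xi_\gamma)^+\geq\PP(\xi_\gamma\leq1/2)\geq1-4/k$. Together with the bound on the variance, this yields
\begin{equation}\label{eq:average}
\|d_\gamma\|_1\geq\frac12\quad(\gamma\in\Gamma_k,\ k\geq8),\qquad\Big\|4^{-k}\sum_{\gamma\in\Gamma_k}d_\gamma\Big\|_1\leq2^{(1-k)/2}.
\end{equation}
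Define
\[
Q_n=\co\big(\{0\}\cup\{d_\gamma:\gamma\in\Gamma_1\cup\dots\cup\Gamma_n\}\big),\qquad Q_n'=\co\big(\{0\}\cup\{d_\gamma:\gamma\in\Gamma_n\}\big).
\]

\begin{lema}\label{lem:L1}
In $(L_1)_\U$, the origin is exposed but not denting in $Q=(Q_{n_i})_\U$, and it is strongly exposed in $Q'=(Q'_{n_i})_\U$.
\end{lema}

\begin{proof}
We start with an estimate in $L_1$. Let $W=\sum_\gamma a_\gamma\xi_\gamma$ be a finite sum over indices in $\bigcup_{l\geq k}\Gamma_l$, with $a_\gamma\geq0$ and $\sum_\gamma a_\gamma\leq1$. Put
\[
W'=\sum_\gamma a_\gamma\xi_\gamma\one_{\{a_\gamma\xi_\gamma\leq1\}},\qquad W''=W-W' .
\]
By \eqref{eq:tails} and independence, $\Var W'\leq2/k$ and $\PP(W''\neq0)\leq2/k$. For $\rho>0$ we have $0\leq W''\leq(W-\rho)^++\rho\one_{\{W''\neq0\}}$. Hence
\begin{equation}\label{eq:key}
\|W-\E W\|_1\leq\sqrt{2/k}+2\E W''\leq2\|(W-\rho)^+\|_1+\frac{4\rho}k+\sqrt{2/k}.
\end{equation}

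The space $(L_1)_\U$ is a Banach lattice whose norm is additive on the positive cone. For $u\geq0$, define
\[
\sigma(u)=\lim_{\rho\to\infty}\|(u-\rho\one)^+\| .
\]
This function is positively homogeneous and satisfies $0\leq\sigma(u)\leq\|u\|$. It is additive because, for $u,v\geq0$,
\[
(u+v-2\rho\one)^+\leq(u-\rho\one)^++(v-\rho\one)^+\leq(u+v-\rho\one)^+ .
\]
So $\sigma$ extends to a bounded positive linear functional on $(L_1)_\U$, with $\sigma(\one)=0$.

Let $z\in Q$. Write $z=(W_i-\E W_i)_\U$, where $W_i=\sum_\gamma a_{\gamma,i}\xi_\gamma$ is a finite sum with $a_{\gamma,i}\geq0$ and $\sum_\gamma a_{\gamma,i}\leq1$. Put $w=(W_i)_\U$ and $a_\gamma=\lim_\U a_{\gamma,i}$. Then $\sigma(z)=\sigma(w)\geq0$. We claim that
\begin{equation}\label{eq:sigma}
a_\gamma=0\text{ for all }\gamma\in\Gamma\quad\Longrightarrow\quad\|z\|\leq2\sigma(z).
\end{equation}
Indeed, in that case neither $z$ nor $w$ changes if we delete from every $W_i$ the terms indexed by the finite set $\bigcup_{l<k}\Gamma_l$. So \eqref{eq:key} gives
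\[
\|z\|\leq2\|(w-\rho\one)^+\|+\frac{4\rho}k+\sqrt{2/k}
\]
for all $k$ and $\rho$. Letting first $k\to\infty$ and then $\rho\to\infty$ proves the claim.

Every $z\in Q'$ has a representation with $a_\gamma=0$ for all $\gamma$. By \eqref{eq:sigma}, the functional $-\sigma$ strongly exposes $0$ in $Q'$.

For $Q$, consider the functionals $\psi_\gamma((u_i)_\U)=\lim_\U\E(u_id_\gamma)$. By independence, $\psi_\gamma(z)=a_\gamma\Var\xi_\gamma$ for $z$ as above. Choose $c_\gamma>0$ with $\sum_\gamma c_\gamma\|d_\gamma\|_\infty<\infty$, and let $f=\sigma+\sum_\gamma c_\gamma\psi_\gamma$. Then $f\geq0$ on $Q$. If $f(z)=0$, then $\sigma(z)=0$ and all the $a_\gamma$ vanish, so $z=0$ by \eqref{eq:sigma}. Thus $-f$ exposes $0$ in $Q$.

Finally, $Q$ contains every $\J(d_\gamma)$. By \eqref{eq:average}, the origin lies in the closed convex hull of $\{z\in Q:\|z\|\geq1/2\}$, so it is not denting.
\end{proof}

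\begin{proof}[Proof of Proposition~\ref{prop:nontype}]
By Theorem~\ref{th:elton} there is $c>0$ such that, for every $N$, there are $y_1,\dots,y_N\in K$ with $\|\sum_ja_jy_j\|\geq c\sum_j|a_j|$ for all scalars $a_j$. In particular, $K$ is not compact. Put $M=\sup_{y\in K}\|y\|$.

Let $E_n\subset L_1$ be the space of functions measurable with respect to the finite algebra generated by the $\xi_\gamma$ with $\gamma\in\Gamma_1\cup\dots\cup\Gamma_n$. The normalised indicators of its atoms form an isometric $\ell_1^N$-basis of $E_n$, for some $N$. Their convex hull is the set of probability densities in $E_n$. Sending them to $y_1,\dots,y_N$ defines a linear map $T_n\colon E_n\to X$ which takes densities into $K$ and satisfies
\[
c\|u\|_1\leq\|T_nu\|\leq M\|u\|_1\qquad(u\in E_n).
\]
The sets $\one+Q_n$ and $\one+Q_n'$ consist of densities. So $R_n=T_n(\one+Q_n)$ and $R_n'=T_n(\one+Q_n')$ are polytopes in $K$.

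The map $T=(T_{n_i})_\U$ is an isomorphic embedding of the subspace $(E_{n_i})_\U$ of $(L_1)_\U$ into $X_\U$, and
\[
(R_{n_i})_\U=T\one+T(Q),\qquad(R'_{n_i})_\U=T\one+T(Q').
\]
Lemmas~\ref{lem:L1} and~\ref{lem:glue} now give (a). They also give (b), once we check that $0$ is not $\XsU$-denting in $T(Q')$.

Let $\varphi=(\varphi_i)_\U$ with $\|\varphi_i\|\leq1$. By \eqref{eq:average}, for each $i$ there is $\gamma_i\in\Gamma_{n_i}$ with $\varphi_i(T_{n_i}d_{\gamma_i})\leq M2^{(1-n_i)/2}$. The point $z=(T_{n_i}d_{\gamma_i})_\U$ belongs to $T(Q')$ and satisfies $\|z\|\geq c/2$ and $\varphi(z)\leq0$. Lemma~\ref{lem:reform}(a) completes the proof.
\end{proof}

\subsection{Unit balls}

All these phenomena already occur for unit balls.

\begin{coro}\label{cor:balls}
Let $X$ be a Banach space, and let $Y$ range over the equivalent renormings of $X$.
\begin{enumerate}
\item[(a)] $X$ is superreflexive if and only if $\exp(B_{Y_\U})=\strexp(B_{Y_\U})$ for all $Y$.
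\item[(b)] Each of the following conditions holds for all $Y$ if and only if $X$ has non-trivial type:
\begin{gather*}
\exp(B_{Y_\U})\subset\dent(B_{Y_\U}),\qquad\dent(B_{Y_\U})=\dent_{(Y^*)_\U}(B_{Y_\U}),\\
\strexp(B_{Y_\U})=\strexp_{(Y^*)_\U}(B_{Y_\U}).
\end{gather*}
\end{enumerate}
If one of these conditions fails, then it fails for norms which are arbitrarily close to the given one and do not depend on $\U$.
\end{coro}

\begin{proof}
Since $B_{Y_\U}=(B_Y)_\U$, Theorems~\ref{th:swc} and~\ref{th:type} show that the hypotheses on $X$ are sufficient.

Suppose that $X$ is not superreflexive (respectively, has trivial type). Choose $e\in S_X$ and $e^*\in S_{X^*}$ with $e^*(e)=1$. The hyperplane $H=\ker e^*$ is not superreflexive (respectively, has trivial type). Let $C\subset B_H$ be one of the sets given by Proposition~\ref{prop:nonswc} (respectively, Proposition~\ref{prop:nontype}) for $K=B_H\subset X$. For $\eta>0$, put
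\[
F=(1+\eta)e+\eta C,\qquad G=\co(B_X\cup-F),\qquad B=\cconv(F\cup G).
\]
The set $B$ is symmetric and $B_X\subset B\subset(1+2\eta)B_X$, so it is the unit ball of a renorming $Y$. By Lemma~\ref{lem:hull}, $B_\U=\co(F_\U\cup G_\U)$. The functional $(e^*)_\U$ equals $1+\eta$ on $F_\U$ and is at most $1$ on $G_\U$. By Lemma~\ref{lem:face}, the exposed and the strongly exposed points of $F_\U$ remain so in $B_\U$. As $F_\U$ is a homothetic copy of $C_\U$, the point found in $C_\U$ gives the required point of $B_{Y_\U}$.
\end{proof}

To summarise, write $Z=\XsU$. For a B-convex closed convex set $C$ we have
\[
\exp_Z(C_\U)=\strexp_Z(C_\U)=\strexp(C_\U)\subset\exp(C_\U)\subset\dent(C_\U)=\dent_Z(C_\U).
\]
The first equality holds for every bounded convex set. The first inclusion is an equality when $C$ is super weakly compact, and it is strict for some closed convex subset of any bounded closed convex set that is not. Each of the three remaining relations fails for some closed convex subset of any bounded closed convex set that is not B-convex.

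\end{document}
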